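# Seifert solids from tri-plane diagrams by slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph, Meier, Miller and Zupan gave a procedure that turns a tri-plane diagram of a connected surface in $S^4$ with normal Euler number zero into a 3-manifold bounded by that surface. We give a short, elementary proof of their theorem. Each sector of the trisection is filled by cutting a spanning surface along horizontal planes and capping the cuts with flat disks. This replaces the classification of incompressible spanning surfaces and the search for compressing disks. The proof covers every surface-link that bounds a solid, and it also yields a Heegaard splitting of explicit genus.

## 1. Introduction

A *Seifert solid* for a closed surface $S\subset S^4$ is a compact 3-manifold $Y\subset S^4$ without closed components such that $\partial Y=S$. Surfaces, solids and handlebodies may be non-orientable. If $Y$ exists, its inward normal along $S$ shows that every component of $S$ has normal Euler number $e=0$.

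### Known results

The existence of Seifert solids is due to Gluck [G] for orientable surfaces, and to Gordon and Litherland [GL] for non-orientable surfaces with $e=0$. Hellsten [He] proves a general existence theorem by obstruction theory and transversality. These results do not build the solid from a diagram.

Carter and Saito [CS] gave a Seifert algorithm for broken surface diagrams. Karimi, Kim, Kindred, Miller and Naylor [KKKMN] determined which resolutions of such a diagram give solids. These constructions require a local analysis at triple points and branch points. To apply them to a tri-plane diagram, one first converts it to a broken surface diagram by untangling its three unlink diagrams [JMMZ2].

To my knowledge, the only construction that works directly from a tri-plane diagram is the main theorem of Joseph, Meier, Miller and Zupan [JMMZ, Theorem 3.4]:

> If $S$ is connected and $e(S)=0$, then there is a procedure to produce a Seifert solid for $S$ that takes as input a tri-plane diagram for $S$.

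We prove the following form of it. It includes the further properties obtained in [JMMZ, Propositions 3.5 and 3.6], and it does not assume that $S$ is connected. The notation is recalled in Section 2.

**Theorem.** *Let $S\subset S^4$ be a closed surface each of whose components has normal Euler number zero. The procedure of Section 4 takes a tri-plane diagram for $S$ and produces a Seifert solid $Y$ with these properties.*

1. *$Y$ meets each 3-ball $H_i$ in a surface given by Seifert's algorithm, with some small Möbius bands attached.*
2. *$Y$ meets each sector $X_i$ in a disjoint union of handlebodies.*
3. *If $S$ is oriented, then no Möbius bands are used, and $Y$ is oriented with oriented boundary $S$.*

### What is new

We keep the plan of [JMMZ]: span the three tangles, correct the boundary slopes with Möbius bands, and fill each sector with the trace of a sequence of surgeries. In [JMMZ] the work of justifying this plan lies in Lemma 3.1 and Proposition 3.2. We need neither.

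* **Filling a sector.** In [JMMZ], a spanning surface is compressed until it is incompressible. The result is then identified by classifying the incompressible spanning surfaces of the unknot, using a theorem of Tsau [T] and an induction on boundary compressions. We instead cut the surface along finitely many parallel planes. The pieces are disks, annuli and pairs of pants, so capping them leaves only disks and spheres.
* **Using the hypothesis $e=0$.** In [JMMZ], the relation between slopes and the Euler number is deduced from that classification together with Livingston's isotopy theorem for spanning surfaces of unlinks [L]. We read it off from the definition of $e$.
* **Finding the surgery curves.** The compressing curves of [JMMZ] are shown to exist, but in practice "are found using ad hoc methods" [JMMZ, §3.3]. Ours are level curves of a height function.

Slicing by planes is the device Alexander [A] used to prove that a 2-sphere in $\mathbb R^3$ bounds a ball; see [Ha, Theorem 1.1]. The analogue of our slicing lemma for closed surfaces is due to Hosokawa and Kawauchi [HK]. The observation here is that slope zero is exactly what lets the slicing work for a surface bounded by an unlink.

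Apart from the definitions below, the proof uses only Seifert's algorithm, linking numbers, Morse functions on surfaces, and Alexander's theorem.

## 2. Conventions

We work in the smooth category and round corners without comment. Indices $i$ are taken mod 3.

Write $S^4=X_1\cup X_2\cup X_3$ for the standard decomposition into three 4-balls, called *sectors*. The 3-balls $H_i=X_{i-1}\cap X_i$ have a common boundary sphere $\Sigma$, and $\partial X_i=H_i\cup H_{i+1}$.

A *tri-plane diagram* [MZ] consists of diagrams of three trivial $b$-strand tangles $T_i\subset H_i$ such that each $U_i=T_i\cup T_{i+1}$ is an unlink in $\partial X_i$. The diagrams are drawn in three half-planes. They have the same endpoints $x_1,\dots,x_{2b}$, in this order along the common edge.

A *trivial disk system* in a 4-ball is obtained from disjoint disks in the boundary by pushing their interiors inside. The surface presented by the diagram is
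$$S=D_1\cup D_2\cup D_3,$$
where $D_i\subset X_i$ is any trivial disk system bounded by $U_i$. This is well defined because two such systems are isotopic rel boundary [KSS, MZ]. So we may use whichever trivial disks our construction produces.

The components of the $D_i$ are called *patches*. They are the 2-cells of a cell structure on $S$ whose edges are the arcs of the $T_i$. Each edge borders two patches, which lie in different sectors.

Let $F$ be a compact surface in an oriented 3-sphere, and let $J$ be a component of $\partial F$. The *slope* of $F$ along $J$ is $\operatorname{lk}(J,J')$, where $J'$ is a copy of $J$ pushed slightly into $F$ and oriented parallel to $J$.

## 3. The slicing lemma

**Lemma.** *Let $F\subset\partial B^4$ be a compact surface whose boundary $U$ is an unlink, and suppose that all slopes of $F$ are zero. Then one can construct a disjoint union of handlebodies $V\subset B^4$ with*
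$$V\cap\partial B^4=F,\qquad \partial V=F\cup D,$$
*where $D$ is a trivial disk system bounded by $U$. Moreover, $V$ is obtained from a collar $F\times I$ by attaching 2-handles along disjoint circles of $F$, and then 3-handles.*

*Proof.* Delete a point of $\partial B^4\setminus F$, and identify the rest of $B^4$ with $\mathbb R^3\times[0,\infty)$. Let $z$ be the height function on $\mathbb R^3$. We may move $F$ by any ambient isotopy of $\mathbb R^3$.

**Position.** Since $U$ is an unlink, we can move its components into distinct horizontal planes. The upward push-off of a component then has linking number zero with it. By hypothesis, so does the push-off into $F$. Framings of a knot are classified by this linking number. We can therefore rotate $F$ about $U$, inside a thin tube around $U$, until a collar of $U$ in $F$ rises vertically from $U$.

Now perturb $F$ away from $U$ so that $z|_F$ is a Morse function, and so that its critical points and the components of $U$ all lie at different heights. Call these heights *special*.

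**Slice.** Choose one horizontal plane between each two consecutive special heights. These planes meet $F$ in circles and cut $\mathbb R^3$ into slabs, each containing one special height.

* In a slab containing a component $J$ of $U$, there is no critical point. All pieces of $F$ are annuli, and one of them joins $J$ to the plane above.
* In a slab containing a critical point, all pieces but one are annuli. The remaining piece is a disk at an extremum, and a pair of pants at a saddle. A non-orientable saddle cannot occur, because a properly embedded surface in a simply connected slab is two-sided.

**Cap.** Straighten $F$ so that it is vertical near each plane. List the circles of intersection as $c_1,\dots,c_r$, so that each comes before any circle surrounding it in its plane. Let $C_k$ be the flat disk bounded by $c_k$, thickened vertically by $\delta_k$ on each side, where $\delta_1>\dots>\delta_r>0$ are small.

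Put $G_0=F$. Form $G_k$ from $G_{k-1}$ by replacing the side of the solid cylinder $C_k$ with its top and bottom. The circles inside $c_k$ have already been removed using taller cylinders. Hence $C_k$ meets $G_{k-1}$ only in its side, and $G_k$ is embedded.

The final surface $G_r$ consists of the pieces listed above, with every boundary circle outside $U$ capped by a disk. So $G_r$ is the disjoint union of some spheres and a system of disks $\Delta$ with $\partial\Delta=U$. By Alexander's theorem, the spheres bound balls $B_1,\dots,B_q\subset\mathbb R^3$. Number them so that each comes before any ball containing it.

**Stack.** Regard the fourth coordinate $t$ as time. Perform the surgeries at times $1,\dots,r$, stop the disks $\Delta$ at time $t_0=r+1$, and then fill the spheres one at a time:
$$
V=\bigcup_{k=0}^{r}G_k\times[k,k+1]\ \cup\ \bigcup_{k=1}^{r}C_k\times\{k\}\ \cup\ \bigcup_{l=1}^{q}\Big(\partial B_l\times[t_0,t_0+l]\ \cup\ B_l\times\{t_0+l\}\Big).
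$$
When $B_l$ is added, every disk or sphere inside it has already stopped. So $V$ is an embedded 3-manifold, built from $F\times[0,1]$ with the 2-handles $C_k$ and the 3-handles $B_l$. Its boundary is $F\cup D$, where
$$D=\big(U\times[0,t_0]\big)\cup\big(\Delta\times\{t_0\}\big).$$
This is $\Delta$ pushed into the 4-ball, so it is a trivial disk system.

Finally, run time backwards. The part of $V$ with $t\ge r+\frac12$ is a disjoint union of balls, and each $C_k$ is now a 1-handle, attached along its top and bottom. So $V$ is a disjoint union of handlebodies. ∎

## 4. Proof of the theorem

### Step 1. Span the tangles

If $S$ is oriented, orient $T_i$ as part of $\partial D_i$. Then $\partial D_i=T_i-T_{i+1}$. This is a cycle, so the three tangles induce the same signs on the points $x_j$, with $b$ of each sign. Attach the same braid to all three tangles so that the signs alternate. This move does not change the isotopy class of $S$ [MZ]. If $S$ is not oriented, no preparation is needed.

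Let $\varepsilon\subset\Sigma$ be the union of the segments $x_1x_2,\ x_3x_4,\ \dots,\ x_{2b-1}x_{2b}$ of the common edge. In the oriented case, orient $\varepsilon$ so that every $T_i+\varepsilon$ is a cycle. Otherwise, orient each of the three links $T_i\cup\varepsilon$ arbitrarily.

Seifert's algorithm gives a surface $F_i\subset H_i$ with $\partial F_i=T_i\cup\varepsilon$. The Seifert circles through $\varepsilon$ are outermost, so we leave their disks in the half-plane. Then $F_i$ meets $\Sigma$ exactly in $\varepsilon$ and is a product near it. Hence
$$\widehat F_i=F_i\cup F_{i+1}\subset\partial X_i$$
is a surface bounded by $U_i$. In the oriented case we orient it as $F_i-F_{i+1}$, so that $\partial\widehat F_i=\partial D_i$.

### Step 2. Make the slopes zero

For a patch $P\subset D_i$, let $s(P)$ be the slope of $\widehat F_i$ along $\partial P$, where $\partial X_i$ has its boundary orientation. The next two facts hold for any surfaces $F_i\subset H_i$ with $\partial F_i=T_i\cup\varepsilon$ that agree with ours near $\Sigma$.

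**(a)** *The slope $s(P)$ is even. It is zero if $\widehat F_i$ is oriented.*

Push $J=\partial P$ in the direction opposite to $\widehat F_i$. This gives a curve $J''$ that defines the same framing and misses $\widehat F_i$. Since $U_i$ is an unlink, $J''$ has linking number zero with the components other than $J$. So $s(P)=\operatorname{lk}(J'',U_i)$. This equals the intersection number $J''\cdot\widehat F_i=0$, modulo 2 in general and over $\mathbb Z$ when $\widehat F_i$ is oriented.

**(b)** *For each component $S_0$ of $S$, we have $\sum_{P\subset S_0}s(P)=e(S_0)$.*

The vectors pointing from $T_i$ into $F_i$ agree at the points $x_j$, where they all point along $\varepsilon$. They therefore form a nowhere-zero normal field to $S$ along its 1-skeleton. Extend this field generically over the patches and push $S$ off along it. By definition, $e(S_0)$ is the signed number of intersections of $S_0$ with its push-off. A patch $P$ and its push-off $P'$ lie in a 4-ball, so they contribute $P\cdot P'=\operatorname{lk}(\partial P,\partial P')=s(P)$.

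In the oriented case, all slopes vanish by (a), and we go to Step 3.

Otherwise we use the following move. A half-twisted Möbius band has unknotted boundary, and its slope is $+2$ or $-2$ according to its handedness. Take the boundary sum of $F_i$ with a small such band at an interior point of an arc of $T_i$, and restore $T_i$ by a local isotopy. This affects only the two patches bordering that arc. It changes the slope of a chosen one of them by $+2$ or $-2$, as we wish.

Since a component $S_0$ is connected, we can list its patches as $P_1,\dots,P_p$ so that each one except the last shares an edge with a later one. For $j=1,\dots,p-1$ in turn, add Möbius bands along such an edge of $P_j$ until $s(P_j)=0$. This is possible by (a), and it does not disturb the earlier patches. At the end, (b) gives $s(P_p)=e(S_0)=0$. Do this for every component of $S$.

### Step 3. Slice and glue

Apply the Lemma to each $\widehat F_i\subset\partial X_i$. It gives a disjoint union of handlebodies $V_i\subset X_i$ with $\partial V_i=\widehat F_i\cup D_i$. Put
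$$Y=V_1\cup V_2\cup V_3.$$
The pieces $V_{i-1}$ and $V_i$ meet exactly in $F_i$, from opposite sides of $H_i$. In a neighbourhood $\Sigma\times D^2$ of $\Sigma$, the three pieces together form $\varepsilon\times D^2$. So $Y$ is an embedded 3-manifold with boundary $D_1\cup D_2\cup D_3=S$. It has no closed components, because every component of $V_i$ contains a component of $\widehat F_i$, and every component of $\widehat F_i$ meets $S$.

Properties 1 and 2 hold by construction. For property 3, suppose $S$ is oriented. An orientation of $\widehat F_i\times I$ extends over 2-handles and 3-handles, since their attaching regions are connected. We may thus orient $V_i$ so that
$$\partial V_i=D_i-(F_i-F_{i+1}).$$
Each $F_i$ occurs once with each sign. So the orientations fit together, and $\partial Y=D_1+D_2+D_3=S$. ∎

**Remark on the procedure.** Steps 1 and 2 are carried out on the diagram, since slopes are linking numbers. Step 3 begins with an isotopy taking $U_i$ to a crossingless position. One can be found by enumerating sequences of Reidemeister moves, and this terminates because $U_i$ is an unlink. The same information is needed just to draw the disks $D_i$ of $S$. Nothing else has to be searched for. As in [JMMZ], the resulting solid may depend on the choices made.

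## 5. A Heegaard splitting

In [JMMZ, §3.2], a further five-step procedure gives a Heegaard diagram for the solid when $S$ is a 2-sphere. Our construction already displays a Heegaard splitting, for any connected $S$. Here the genus of a handlebody is its first Betti number.

**Corollary.** *Let $S$ be connected. Let $n$ and $\sigma$ be the total numbers of crossings and of Seifert circles in the three link diagrams of Step 1, and let $m$ be the number of Möbius bands added in Step 2. Then $Y$ is obtained from a handlebody of genus*
$$n+m+2b+1-\sigma$$
*by attaching 2-handles along the slicing circles of Step 3, and then 3-handles.*

*Proof.* Let $N$ be the union of the collars of the $\widehat F_i$ in the $V_i$. By the Lemma, $Y$ is obtained from $N$ by attaching the stated handles. In particular $N$ is connected, because $Y$ is.

The manifold $N$ is a regular neighbourhood of $F_1\cup F_2\cup F_3$ in $Y$. It is built from the $b$ balls $\varepsilon\times D^2$ and the three products $F_i\times I$ by gluing along $3b$ disks. Each $F_i\times I$ is a disjoint union of handlebodies, since $F_i$ has no closed components. So $N$ is a handlebody. Its genus is $1-\chi(N)$, and
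$$\chi(N)=b+\sum_i\chi(F_i)-3b=\sigma-n-m-2b.\qquad\blacksquare$$

This genus is determined by Steps 1 and 2. It does not depend on how hard the three unlinks are to untangle.
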